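\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\calE{\mathcal{E}}
\def\red{\mathcal{R}}
\def\act{\mathtt{act}}
\let\epsilon\varepsilon

\title{Sharp bounds for the genericity of Whitehead minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how often a finitely generated subgroup of the free group of rank $r$ fails to be strictly Whitehead minimal. Among the cyclically reduced subgroups of size $n$ and rank $k$, the proportion of failures lies between $ce^{-Cd}$ and $Ce^{-cd}$, where $d=(r-1)n+1-k$, uniformly in $n$ and $k$. When only the size is prescribed, we give asymptotic equivalents, with explicit constants, for the failure of minimality and of strict minimality. For subgroups generated by random words, strict minimality is exponentially generic at every density below $1/2$, and this threshold is optimal. The main tool is a concentration result for the random labelings of an arbitrary fixed graph.
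\end{abstract}

\section{Introduction}

This paper is about the probability that a random finitely generated subgroup of a free group $F(A)$ is already as small as automorphisms can make it. Size means the number of vertices of the Stallings graph, and a subgroup of least size in its orbit is called \emph{Whitehead minimal}. Finding such a representative is the first step in Gersten's solution of the orbit problem \cite{Gersten}, and it takes polynomial time \cite{RVW}. Minimality is \emph{strict} when every Whitehead automorphism, other than relabelings and conjugations, increases the size of the conjugacy class.

Kapovich, Schupp and Shpilrain \cite{KSS} proved that strict minimality is exponentially generic for cyclic words. Bassino, Nicaud and Weil \cite{BNW16} treated subgroups, and theirs is the work closest to ours. For a uniform cyclically reduced Stallings graph with $n$ vertices, they bound the probability of failure by $O(e^{-c\sqrt n})$ for some $c>0$. For a fixed number of random cyclically reduced generators, they obtain an exponential bound. Later, Guirardel and Levitt \cite{GL} showed that a subgroup with a fixed number of random generators is preserved by inner automorphisms only, and Kapovich \cite{Kapovich} studied a weaker form of minimality for single words produced by more general processes. To our knowledge, the two theorems of \cite{BNW16} have remained the best results on the Whitehead minimality of random subgroups. We strengthen them in three ways.

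First, those theorems concern the two ends of the possible range of ranks: bounded rank, and rank $(r-1)n-O(\sqrt n)$, where $r=|A|$. We cover the whole range. For size $n$ and rank $k$, the probability of failure decays exponentially in $d=(r-1)n+1-k$, and no faster (Theorem~\ref{thm:rank}). Thus strict minimality is generic exactly when $d\to\infty$.

Second, we replace the bound $O(e^{-c\sqrt n})$ by an asymptotic equivalent (Theorem~\ref{thm:graph}). It is
\[
2\sqrt{e/\pi}\;e^{-2\sqrt n+4n^{1/4}}\quad\text{if }r=2,\qquad
4r(r-1)e^{1/4}\,n^{1/8}\,e^{-2\sqrt n+2n^{1/4}}\quad\text{if }r\ge3.
\]
For the failure of minimality itself, these quantities are multiplied by $n^{-1/2}$ and $n^{7/4-r}$ respectively.

Third, we allow $(2r-1)^{\delta n}$ random generators of length $n$, for any $\delta<1/2$, and the value $1/2$ is optimal (Theorem~\ref{thm:word}). The proof in \cite{BNW16} rests on the central tree property, which is known to fail above density $1/4$ \cite{BNWgen}.

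The two distributions are handled in \cite{BNW16} by very different arguments. Our first and third results come from a single statement (Theorem~\ref{thm:shape}), in which the graph is fixed and only its labels are random. As in \cite{KSS}, minimality is deduced from the equidistribution of local patterns. We obtain equidistribution by exchanging labels along alternating paths, which are the Kempe chains of edge coloring. The second result needs a separate, finer count.

\section{Preliminaries}

Fix an alphabet $A$ with $r\ge2$ letters and two distinct letters $a,b\in A$, and put $\tilde A=A\cup\bar A$. We write $\red_n$ for the set of reduced words of length $n$, $[n]$ for $\{1,\dots,n\}$, and $(n)_j$ for $n(n-1)\cdots(n-j+1)$. The positive constants $c$ and $C$ may change from one occurrence to the next. They depend only on $r$, and on $\epsilon$ when this parameter is present.

\subsection{Stallings graphs and their shapes}

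A finitely generated subgroup $H$ is determined by its Stallings graph $\Gamma(H)$, a finite connected rooted graph in which the reduced words read along closed paths at the root are the elements of $H$ \cite{Stallings}. The graph and the subgroup are \emph{cyclically reduced} if all valencies are at least $2$.

A \emph{shape} is the unlabeled, undirected graph underlying a cyclically reduced Stallings graph. We view each edge as a pair of half-edges. A \emph{labeling} of a shape assigns a letter of $\tilde A$ to each half-edge, so that the two halves of an edge have inverse letters and the half-edges at a vertex have distinct letters. The letter of a half-edge is the one read on arriving at its vertex. The cyclically reduced Stallings graphs are exactly the labeled rooted shapes, up to isomorphism.

The \emph{type} $T_p\subseteq\tilde A$ of a vertex $p$ is the set of letters at $p$, so that $|T_p|\ge2$. We let $N_T$ be the number of vertices of type $T$. A type, or a vertex of this type, is \emph{full} if it is $\tilde A$, \emph{straight} if it has the form $\{x,\bar x\}$, and a \emph{corner} if it has two elements and is not straight. For $x\in\tilde A$ and $X\subseteq \tilde A$, put
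\[
M_x=\{p\mid x\notin T_p\},\qquad M_X=\bigcap_{x\in X}M_x,\qquad d_x=|M_x|.
\]
Counting the edges that carry $x$ and $\bar x$ gives $d_x=d_{\bar x}$. If $H$ has size $n$ and rank $k$, its \emph{defect} is
\[
d=\sum_{x\in A}d_x=\frac12\sum_p(2r-|T_p|)=(r-1)n+1-k .
\]
The defect depends only on the shape, and it vanishes if and only if $H$ has finite index.

\subsection{Whitehead minimality}

A \emph{Whitehead descriptor} is a pair $(Y,v)$ with $v\in Y\subseteq\tilde A$, $\bar v\notin Y$ and $2\le|Y|\le2r-2$. Its automorphism fixes $v$. It multiplies each letter $x\neq v,\bar v$ on the right by $v$ if $x\in Y$, and on the left by $\bar v$ if $\bar x\in Y$. We put $Y'=Y\setminus\{v\}$ and $Y''=Y^c\setminus\{\bar v\}$; both sets are nonempty. For a type $T$, let
\[
g(T)=\mathbf 1[T\text{ meets }Y\text{ and }Y^c]-\mathbf 1[v\in T].
\]

The next statement is due to Gersten \cite{Gersten}, in the formulation of Roig, Ventura and Weil \cite[Proposition 2.4]{RVW}.

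\begin{proposition}
Let $H$ be cyclically reduced. The automorphism with descriptor $(Y,v)$ changes the size of the cyclically reduced conjugates of $H$ by
\begin{equation}\label{eq:types}
\Delta(Y,v)=\sum_T N_T\,g(T).
\end{equation}
The subgroup $H$ is Whitehead minimal if and only if $\Delta(Y,v)\ge0$ for every descriptor.
\end{proposition}

We call $H$ \emph{strictly Whitehead minimal} if it is cyclically reduced and $\Delta(Y,v)>0$ for every descriptor. This is the condition whose genericity is proved in \cite{BNW16}, and in \cite{KSS} for cyclic words. Inner automorphisms have to be left out, since some of them fix $H$.

The vertices whose type does not meet both $Y$ and $Y^c$ form the disjoint union of $M_Y$ and $M_{Y^c}$. Hence
\begin{equation}\label{eq:sets}
\Delta(Y,v)=d_v-|M_Y|-|M_{Y^c}|.
\end{equation}
In particular, $\Delta$ takes the same value on $(Y,v)$ and on its \emph{twin} $(Y^c,\bar v)$. Also, $H$ is not strictly minimal if some $d_v$ is zero.

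\subsection{Distributions on subgroups}\label{sec:dist}

Given a sequence of distributions indexed by $n$, a property is \emph{generic} if its probability tends to $1$. It is \emph{exponentially generic} if the convergence is exponentially fast, and its negation is then \emph{exponentially negligible}.

Call a distribution on cyclically reduced subgroups \emph{label-blind} if the probability of $H$ depends only on the rooted shape of $\Gamma(H)$. A rooted Stallings graph has no nontrivial automorphism, so all subgroups with a given rooted shape arise from equally many labelings. A label-blind distribution can therefore be sampled by drawing first a rooted shape, and then a uniform labeling of it.

\medskip\noindent\textbf{Graph-based distributions.}
Let $\I_n$ be the set of partial injections on $[n]$. A tuple $(f_x)_{x\in A}\in\I_n^r$ defines a labeled graph rooted at $1$, in which $M_x$ and $M_{\bar x}$ are the complements of the image and of the domain of $f_x$. We put $f_{\bar x}=f_x^{-1}$. Let $\D_n$ consist of the tuples whose graph is connected and has all valencies at least $2$. Each cyclically reduced subgroup of size $n$ comes from $(n-1)!$ elements of $\D_n$, and $|\D_n|\sim|\I_n|^r$ by \cite[Corollary 2.7]{BNW08}.

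Let $\D_n(\vec t\,)\subseteq\D_n$ be obtained by prescribing the valency $t_p$ of each vertex $p$. The number of ways to number the vertices of a rooted graph compatibly with $\vec t$ depends only on its rooted shape. So the uniform distribution on a nonempty $\D_n(\vec t\,)$ is label-blind.

There are $n!\,w_j$ partial injections whose domain has $n-j$ points, where $w_j=\binom nj/j!$. By \cite[Proposition 2.10]{BNW08},
\begin{equation}\label{eq:Z}
Z_n:=\sum_jw_j\sim\zeta(n),\qquad\text{where }\ \zeta(x)=\frac{e^{2\sqrt x}}{2\sqrt{\pi e}\;x^{1/4}}.
\end{equation}

\medskip\noindent\textbf{Word-based distributions.}
Here the subgroup is generated by $k$ independent uniform cyclically reduced words, of length $n$ or of length at most $n$. The tuples that generate $H$ correspond to the tuples of cyclically non-backtracking closed paths at the root, of the allowed lengths, that generate the fundamental group of $\Gamma(H)$. This description does not involve the labels. So these distributions are label-blind too, whatever the value of $k$.

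\section{Random labelings of a fixed shape}

If $r\geq3$, call a type \emph{active} when it is neither full nor straight. If $r=2$, call it active when it is not full. Let $\act$ be the number of active vertices. Let $W$ be the group of the $2^rr!$ permutations of $\tilde A$ that commute with inversion.

\begin{theorem}\label{thm:shape}
For every shape and every $m>0$, a uniform labeling satisfies
\[
\P\Big(\act\ge m\ \text{ and }\ \min_{(Y,v)}\Delta(Y,v)<\frac{\act}{12|W|}\Big)\le Ce^{-cm}.
\]
The same bound therefore holds for every label-blind distribution.
\end{theorem}

\subsection{Exchanging labels along chains}

\begin{lemma}\label{lm:chains}
Let $\T$ be a $W$-invariant set of types, let $N=\sum_{T\in\T}N_T$, and let $0<\epsilon\le1$ and $m>0$. For a uniform labeling of any shape, outside an event of probability at most $Ce^{-cm}$, the inequality $N\ge m$ implies the following.
\begin{enumerate}
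\item[(i)] $|N_T-N_{\sigma T}|\le\epsilon N$ for all $T\in\T$ and $\sigma\in W$.
\item[(ii)] If $\T$ contains all two-element types, then $N_{\{a,\bar b\}}\le N_{\{a,\bar a\}}+\epsilon N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a two-element subset of $\tilde A$. The sets $Q$ and $\bar Q$ are equal or disjoint. Let $\sigma_Q\in W$ exchange the two letters of $Q$ and the two letters of $\bar Q$, and fix the others. These involutions generate $W$.

A \emph{port} is a pair $(p,R)$, where $p$ is a vertex and $R\in\{Q,\bar Q\}$. Given a labeling, attach to $(p,R)$ the half-edges at $p$ whose letters lie in $R$. The edges with letters in $Q\cup\bar Q$ then form a graph on the ports, with valencies at most $2$. Its components that contain an edge are the \emph{chains}. To \emph{flip} a chain is to apply $\sigma_Q$ to all its letters. The result is again a labeling, and it has the same chains. Thus the labelings fall into classes, and a uniform member of a class is obtained from any given member by flipping the chains according to independent fair coins.

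A flip changes types only at the ports of valency $1$ of the chain. So each coin affects the types of at most two vertices, and each type $T_p$ depends on at most two coins.

Condition on a class, and let $u$ be the number of vertices whose type lies in $\T$ for at least one member of the class. Since $N\le u$, we may assume that $u\ge m$. Each of these $u$ vertices has its type in $\T$ with probability at least $1/4$, so $\E N\ge u/4$. The variables $N$ and $N_T$, for $T\in\T$, depend on at most $2u$ coins, and each coin changes them by at most $2$. Put $\eta=\epsilon/(16|W|)$. By the bounded differences inequality \cite{McDiarmid}, each of these variables is within $\eta u$ of its mean, except with probability at most $2e^{-\eta^2u/4}$. When this holds for all of them, $N\ge u/8$, and hence
\begin{equation}\label{eq:conc}
|N_T-\E N_T|\le8\eta N\qquad(T\in\T).
\end{equation}

Flipping all the chains applies $\sigma_Q$ to every type, so $\E N_T=\E N_{\sigma_QT}$. Thus \eqref{eq:conc} gives $|N_T-N_{\sigma_QT}|\le16\eta N$. We obtain (i) by taking a union bound over $Q$ and writing $\sigma$ as a product of at most $|W|$ generators.

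For (ii), take $Q=\{a,b\}$ and suppose that $T_p=\{a,\bar b\}$ for some member of the class. Both ports of $p$ have valency $1$. If they were the ends of one chain, flipping it would turn $T_p$ into $\{b,\bar a\}$ and change no other type. This would increase $d_a$ and decrease $d_{\bar a}$, which is impossible. So the two ports have different coins, and $T_p$ equals each of $\{a,\bar b\}$ and $\{a,\bar a\}$ with probability $1/4$. It follows that $\E N_{\{a,\bar b\}}\le\E N_{\{a,\bar a\}}$, and \eqref{eq:conc} gives (ii).
\end{proof}

\subsection{The average contribution of a vertex}

Fix a descriptor $(Y,v)$ and put $\bar g(T)=|W|^{-1}\sum_{\sigma\in W}g(\sigma T)$.

\begin{lemma}\label{lm:drift}
If $T$ is full or straight, then $g(T)\ge0$. For every type, $\bar g(T)\ge0$. If $T$ is active, then $\bar g(T)\ge1/|W|$, unless $r=2$ and $T$ is a corner.
\end{lemma}

\begin{proof}
A full or straight type that contains $v$ also contains $\bar v$, which proves the first claim.

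Let $S$ be a type and let $S^*$ be its image under the exchange of $v$ and $\bar v$. Then
\[
g(S)+g(S^*)=|\{v,\bar v\}\setminus S|\cdot\mathbf 1[S\text{ meets }Y'\text{ and }Y''].
\]
This is clear if $S$ contains both or neither of $v$ and $\bar v$. If it contains exactly one, the left side is $\mathbf 1[S\text{ meets }Y']+\mathbf 1[S\text{ meets }Y'']-1$, and $S$ meets $Y'\cup Y''$ because $|S|\ge2$.

Therefore $|W|\,\bar g(T)$ is a nonnegative integer. It is positive as soon as some $\sigma T$ omits $v$ and meets both $Y'$ and $Y''$. It remains to find such a $\sigma$.

Let $r\ge3$. We can choose $y\in Y'$ and $z\in Y''$ with $z\ne\bar y$. For an active $T$ there are letters $v_0\notin T$ and $y_0,z_0\in T$ lying in three different pairs $\{x,\bar x\}$. Indeed, $T$ meets at least two pairs; we take $v_0$ in a pair disjoint from $T$ if there is one, and anywhere outside $T$ otherwise. Some $\sigma\in W$ maps $(v_0,y_0,z_0)$ to $(v,y,z)$.

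Let $r=2$, so that $Y'=\{y\}$ and $Y''=\{\bar y\}$. An active type that is not a corner contains a pair $\{y_0,\bar y_0\}$ and omits a letter $v_0$. We map $(v_0,y_0)$ to $(v,y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

Apply Lemma~\ref{lm:chains} to the set $\T$ of active types, with $\epsilon=1/(12\cdot4^r|W|)$, and assume its conclusions. For every descriptor and every $\sigma\in W$, Lemma~\ref{lm:drift} and (i) give
\[
\Delta(Y,v)\ge\sum_{T\in\T}N_{\sigma T}\,g(\sigma T)\ge\sum_{T\in\T}N_T\,g(\sigma T)-4^r\epsilon\,\act .
\]
Averaging over $\sigma$, we get
\[
\Delta(Y,v)\ge\sum_{T\in\T}N_T\,\bar g(T)-\frac{\act}{12|W|}.
\]
If $r\ge3$, the sum is at least $\act/|W|$. If $r=2$, the four corner types form one orbit, so by (i) and (ii) there are at most $4N_{\{a,\bar a\}}+8\epsilon\,\act$ corners. The number $N'$ of the other active vertices thus satisfies $\act\le5N'+8\epsilon\,\act$. So $N'\ge\act/6$, and the sum is at least $\act/(6|W|)$. In both cases $\Delta(Y,v)\ge\act/(12|W|)$. \qed

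\medskip
The bound can be expressed in terms of the shape alone. Let $\nu$ be the number of vertices of valency strictly between $2$ and $2r$. Let $\ell$ be the number of edges joining two distinct vertices of valency $2$.

\begin{corollary}\label{cor:shape}
A uniform labeling of a shape fails to be strictly Whitehead minimal with probability at most $Ce^{-c\max(\nu,\ell)}$. If $r=2$, this probability is at most $Ce^{-cd}$.
\end{corollary}

\begin{proof}
We always have $\act\ge\nu$, and $\act\ge d$ if $r=2$. To deal with $\ell$, choose at least $\ell/3$ vertex-disjoint edges among those it counts, and condition on the letters of all other edges. The chosen edges are then labeled independently and uniformly. Each has at least $2r-2\ge2$ possible labels, and at most one of these makes a given endpoint straight. By Hoeffding's inequality, $\P(\act<\ell/12)\le e^{-\ell/24}$. Now apply Theorem~\ref{thm:shape}.
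\end{proof}

For $r\ge3$, a large defect is not enough on its own.

\begin{example}
Take the shape of a finite index subgroup and subdivide $m$ of its edges. To each new vertex $z_1$ attach a string of vertices $z_2,\dots,z_{L+1}$, with two edges between $z_i$ and $z_{i+1}$ and $r-2$ loops at $z_i$, for $1\le i\le L$. The $m$ tips $z_{L+1}$ have valency $2$ and all other vertices are full, so $d=m(r-1)$.

In a labeling, the four letters at $z_i$ outside the loops form two inverse pairs. If the two backward letters are mutually inverse, so are the two forward letters, and there are $2(r-1)$ choices for them. Otherwise the forward letters are not mutually inverse, and there are $2$ choices. The original labeling shows that the first case can occur in all strings at once. So, for fixed $m$, all tips are straight with probability $1-O((r-1)^{-L})$. When they are, \eqref{eq:types} gives $\Delta(\{a,b,\bar b\},a)=0$.
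\end{example}

\section{Subgroups of given size and rank}

\begin{theorem}\label{thm:rank}
Let $n\ge1$, $1\le k\le(r-1)n+1$ and $d=(r-1)n+1-k$. Among the cyclically reduced subgroups of size $n$ and rank $k$, the proportion $P(n,k)$ of those that are not strictly Whitehead minimal satisfies
\[
ce^{-Cd}\le P(n,k)\le Ce^{-cd}.
\]
The upper bound also holds in every nonempty set $\D_n(\vec t\,)$ of defect $d$.
\end{theorem}

\subsection{Corners and connectivity}

The first lemma uses the switching method of random graph theory.

\begin{lemma}\label{lm:corners}
Suppose that $\vec t$ has $n_2$ entries equal to $2$, and let $h=\lfloor n_2/(20r)\rfloor$. A uniform element of $\D_n(\vec t\,)$ has more than $h$ corners with probability at least $1-Ce^{-cn_2}$.
\end{lemma}

\begin{proof}
We may assume that $h\ge1$. For $0\le i\le h$, let $\Omega_i\subseteq\D_n(\vec t\,)$ consist of the graphs with at most $h+2i$ corners in which $N_{\{a,\bar a\}}$ and $N_{\{b,\bar b\}}$ are at least $10h-i$.

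Apply Lemma~\ref{lm:chains} to the two-element types. Except with probability $Ce^{-cn_2}$, the $r$ numbers $N_{\{x,\bar x\}}$ differ from one another by at most $n_2/(4r)$. If moreover there are at most $h\le n_2/4$ corners, each of these numbers is at least $n_2/(2r)\ge10h$. So it suffices to bound $\P(\Omega_0)$.

Take a graph in $\Omega_i$ with $i<h$, a vertex $p$ of type $\{a,\bar a\}$ and a vertex $p'$ of type $\{b,\bar b\}$. Detach their four half-edges. Since the graph was connected, every resulting component contains one of these half-edges, and some component contains one from $p$ and one from $p'$. Put these two back where they were, and exchange the other two. The new graph is connected and has the same valencies, and $p$ and $p'$ are now corners. So it lies in $\Omega_{i+1}$.

There are at least $(9h)^2$ choices for $(p,p')$. The new graph and the pair $(p,p')$ of its corners determine the old graph. Hence $(9h)^2|\Omega_i|\le(3h)^2|\Omega_{i+1}|$, and $\P(\Omega_0)\le9^{-h}$.
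\end{proof}

The second lemma adapts the usual proof that random permutations generate a transitive group; compare \cite{BNW08}.

\begin{lemma}\label{lm:connected}
Prescribe sets $M_x\subseteq[n]$ with $d_x=d_{\bar x}$ and $d\le n^{2/3}$, in such a way that all valencies are at least $2$. A uniform tuple in $\I_n^r$ with these sets is connected with probability $1-o(1)$, uniformly in the sets.
\end{lemma}

\begin{proof}
We bound the expected number of sets $S$, of size $1\le s\le n/2$, that are unions of components. Such a set must satisfy $|S\setminus M_x|=|S\setminus M_{\bar x}|=:s_x$ for all $x\in A$. If it does, it is a union of components with probability $\prod_{x\in A}\binom{n-d_x}{s_x}^{-1}$.

Put $\theta=s/(n-d)<1$. The probability above is at most $\theta^{\sum s_x}$, and $\sum s_x$ is half the sum of the valencies in $S$. A full vertex contributes at least $2$ to this exponent. The other vertices, of which there are at most $2d$, contribute at least $1$ each. The expected number of sets of size $s$ is thus at most
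\[
\frac{(n\theta^2+2d\theta)^s}{s!}\le\Big(\frac{e\,ns}{(n-d)^2}+\frac{2e\,d}{n-d}\Big)^s .
\]
This tends to $0$ for fixed $s$, and it is at most $(3/4)^s$ for $s\le n/4$ and $n$ large. So the sum over $s\le n/4$ is $o(1)$.

For $s>n/4$ we use $\binom ns\le n^{d_x}\binom{n-d_x}{s_x}$, which follows from $s-d_x\le s_x\le s$. The expected number is then at most $n^d\binom ns^{1-r}\le n^d2^{-n/4}$, and the sum over these $s$ is also $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

It suffices to prove the upper bound in each $\D_n(\vec t\,)$. We have $\nu+n_2\ge d/(r-1)$. If $r=2$ or $\nu\ge n_2$, Corollary~\ref{cor:shape} applies. Otherwise $n_2\ge d/(2r-2)$. Since corners are active, the bound then follows from Lemma~\ref{lm:corners} and Theorem~\ref{thm:shape}.

For the lower bound, consider all tuples in $\I_n^r$ of defect $d$. We have $1/d!\le\prod_{x\in A}1/d_x!\le r^d/d!$. By Vandermonde's identity, there are at most $n!^r\binom{rn}d r^d/d!$ such tuples, and at least $n!^r\binom{(r-1)n}d/d!$ of them satisfy $d_a=0$. The ratio of the second number to the first is at least $\big((r-1)/(er^2)\big)^d$.

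A tuple with $d_a=0$ has all valencies at least $2$. If it is connected, it defines a subgroup of size $n$ and rank $k$ that is not strictly minimal, by \eqref{eq:sets}. It is connected with probability at least $1/n$, the probability that $f_a$ is an $n$-cycle. This is enough if $d>n^{2/3}$ or if $n$ is bounded. In the remaining case it is connected with probability at least $1/2$, by Lemma~\ref{lm:connected}. \qed

\section{The graph-based distribution}

Among the cyclically reduced subgroups of size $n$, let $P_0(n)$ be the proportion that are not strictly Whitehead minimal, and $P_1(n)$ the proportion that are not Whitehead minimal.

\begin{theorem}\label{thm:graph}
For $i\in\{0,1\}$,
\[
P_i(n)\sim
\begin{cases}
2\sqrt{e/\pi}\;n^{-i/2}\,e^{-2\sqrt n+4n^{1/4}}&\text{if }r=2,\\[3pt]
4r(r-1)e^{1/4}\;n^{1/8-i(r-7/4)}\,e^{-2\sqrt n+2n^{1/4}}&\text{if }r\ge3.
\end{cases}
\]
\end{theorem}

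Throughout this section, $i\in\{0,1\}$ and probabilities refer to the uniform distribution on $\I_n^r$. The numbers $d_x$, for $x\in A$, are independent copies of a variable $J_n$ with $\P(J_n=j)=w_j/Z_n$. Given these numbers, the $2r$ sets $M_x$ are independent uniform subsets of the prescribed sizes. We define $\Delta$ on all of $\I_n^r$ by \eqref{eq:sets}, and we let $\calE_i(Y,v)$ be the event $\Delta(Y,v)\le-i$.

\subsection{Fluctuations of a partial injection}

Put $L_i(m)=\sum_{s\ge i}\binom ms/(s-i)!$, so that $L_0(m)=Z_m$ and $L_1(m)=Z_m\,\E J_m$.

\begin{lemma}\label{lm:J}
We have $\P(J_n>4\sqrt n)=o(1/Z_n)$, and $J_n/\sqrt n\to1$ in probability. Moreover, for every fixed $\theta>0$, the variable $R_n=L_i(J_n)/(n^{i/4}\zeta(\sqrt n))$ satisfies $\E R_n^\theta\to e^{\theta^2/4}$.
\end{lemma}

\begin{proof}
For $j>4\sqrt n$ we have $w_j\le(e^2n/j^2)^j\le2^{-j}$, which gives the first claim.

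Write $j=\sqrt n+xn^{1/4}$. The ratio $w_{j+1}/w_j=(n-j)/(j+1)^2$ has logarithm $-2xn^{-1/4}+O(n^{-1/2})$ when $x$ is bounded. Hence $w_j/w_{\lfloor\sqrt n\rfloor}=e^{-x^2+o(1)}$, uniformly for bounded $x$. The sequence $(w_j)$ is log-concave, so for each fixed $K$ and all large $n$, this quotient is at most $e^{-K|x|/2}$ when $|x|\ge K$. It follows that $\xi_n=(J_n-\sqrt n)/n^{1/4}$ converges in law to a centered Gaussian variable $\xi$ of variance $1/2$, and that $\E e^{\lambda|\xi_n|}$ is bounded for every fixed $\lambda$. This gives the second claim, as well as $\E J_m\sim\sqrt m$. By \eqref{eq:Z}, $L_i(m)\sim m^{i/2}\zeta(m)$.

When $\xi_n$ is bounded, $2\sqrt{J_n}=2n^{1/4}+\xi_n+o(1)$, and so $R_n=e^{\xi_n+o(1)}$. In general $R_n=O(e^{2|\xi_n|})$. For $\xi_n\le0$ this holds because $L_i$ is increasing, and for $\xi_n\ge0$ because $2\sqrt{J_n}\le2n^{1/4}+\xi_n$ and $J_n/\sqrt n\le1+\xi_n$. By uniform integrability, $\E R_n^\theta\to\E e^{\theta\xi}=e^{\theta^2/4}$.
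\end{proof}

\subsection{Failure at one descriptor}

Fix a descriptor $(Y,v)$. Let $\F$ denote the data of the $r-1$ injections other than $f_v^{\pm1}$. It determines the numbers $\alpha=|M_{Y'}|$ and $\beta=|M_{Y''}|$, and also the event $B$ that $d_x\le4\sqrt n$ for all $x\ne v,\bar v$. Put
\[
\Lambda_i=n^{-i}\,\E\big[L_i(\alpha)L_i(\beta)\mathbf 1_B\big].
\]

\begin{lemma}\label{lm:one}
We have $Z_n\P(\calE_i(Y,v))=(1+o(1))\Lambda_i+o(1)$. Moreover, the part of $\calE_i(Y,v)$ where $d_v>2n^{1/3}$ has probability $o(1/Z_n)$.
\end{lemma}

\begin{proof}
We split the event according to the values of $s=|M_Y|$, $t=|M_{Y^c}|$ and $\kappa=-\Delta(Y,v)$. Then $d_v$ equals $j=s+t-\kappa$, and $i\le\kappa\le\min(s,t)$. Given $\F$, the number of choices for $(M_v,M_{\bar v})$ is
\[
\binom\alpha s\binom{n-\alpha}{t-\kappa}\binom\beta t\binom{n-\beta}{s-\kappa},
\]
and each has probability $1/((n)_jZ_n)$. Thus $Z_n\P(s,t,\kappa\mid\F)=\rho\,\tau$, where
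\[
\tau=n^{-\kappa}\,\frac{\binom\alpha s}{(s-\kappa)!}\,\frac{\binom\beta t}{(t-\kappa)!},
\qquad
\rho=\frac{n^\kappa(n-\alpha)_{t-\kappa}(n-\beta)_{s-\kappa}}{(n)_j}.
\]

By Lemma~\ref{lm:J} we may assume that $B$ holds and that $j\le4\sqrt n$. Then $\rho\le n^j/(n)_j=O(1)$. Since $\kappa\le s\le\alpha\le4\sqrt n$,
\[
n^{-\kappa/2}\frac{\binom\alpha s}{(s-\kappa)!}\le\frac{\alpha^s}{s!^2}\Big(\frac s{\sqrt n}\Big)^\kappa\le\frac{(16\sqrt n)^s}{s!^2}.
\]
The right side is at most $e^{8n^{1/4}}$ for all $s$, and at most $e^{-n^{1/3}}$ for $s>n^{1/3}$ and $n$ large. The same holds for the factor involving $t$. There are $O(n^{3/2})$ triples, so those with $\max(s,t)>n^{1/3}$ contribute $o(1)$, both to $\sum\rho\tau$ and to $\sum\tau$. This proves the second claim.

For the other triples, $\rho\to1$ uniformly, and increasing $\kappa$ by one multiplies $\tau$ by $(s-\kappa)(t-\kappa)/n\le n^{-1/3}$. So the terms with $\kappa>i$ are negligible compared to those with $\kappa=i$. Finally, for $\kappa=i$ the sum of $\tau$ over all $s$ and $t$ is $n^{-i}L_i(\alpha)L_i(\beta)$.
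\end{proof}

\begin{lemma}\label{lm:Lambda}
If $r=2$, then $\Lambda_i\sim e\,n^{-i/2}\zeta(\sqrt n)^2$. If $r\ge3$ and $|Y|=2$, then $\Lambda_i\sim e^{1/4}n^{-i(r-7/4)}\zeta(\sqrt n)$. If $3\le|Y|\le2r-3$, then $\Lambda_i=O(1)$.
\end{lemma}

\begin{proof}
If $r=2$, then $\alpha=\beta$ is distributed as $J_n$, and we apply Lemma~\ref{lm:J} with $\theta=2$. The factor $\mathbf 1_B$ does not affect the limit, since $\P(B)\to1$ and all moments of $R_n$ are bounded.

Let $r\ge3$ and condition on all the $d_x$. Then $\alpha$ and $\beta$ are independent. Put $\lambda=n\prod_{x\in Y''}(d_x/n)$. We have $\E\binom\beta t\le\lambda^t/t!$, with equality for $t\le1$, and therefore
\begin{equation}\label{eq:beta}
\lambda^i\le\E L_i(\beta)\le\lambda^ie^\lambda .
\end{equation}
If $|Y''|\ge2$, then $\lambda=O(1)$ on $B$. The same argument applies to $\alpha$ if $|Y'|\ge2$, and the third claim follows.

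If $|Y|=2$, then $\alpha$ is one of the $d_x$ and $|Y''|=2r-3$. The ratio $\lambda/n^{5/2-r}$ is bounded on $B$ and tends to $1$ in probability. In particular $\lambda=o(1)$ on $B$. By \eqref{eq:beta} and Lemma~\ref{lm:J} with $\theta=1$,
\[
\Lambda_i\sim n^{-i}\,n^{i(5/2-r)}\,e^{1/4}\,n^{i/4}\,\zeta(\sqrt n).\qedhere
\]
\end{proof}

\subsection{From tuples to subgroups}

The events $\calE_i(Y,v)$ are much rarer than the complement of $\D_n$. We must therefore check that they typically occur inside $\D_n$, and also that they occur one at a time.

\begin{lemma}\label{lm:alone}
Let $|Y|=2$. Conditionally on $\calE_i(Y,v)$, with probability tending to $1$, the tuple lies in $\D_n$ and $\Delta$ is positive on every descriptor other than $(Y,v)$ and its twin.
\end{lemma}

\begin{proof}
Since $\Lambda_i\to\infty$, we may discard events of unconditional probability $o(1/Z_n)$. So we assume that $B$ holds and that $d_v\le2n^{1/3}$. Let $(X,u)$ be a descriptor with $u\ne v,\bar v$. The probability that $d_u$ and $d_v$ are both at most $2n^{1/3}$ is at most $n^{O(n^{1/3})}/Z_n^2=o(1/Z_n)$. Together with the second claim of Lemma~\ref{lm:one}, this disposes of $\calE_0(X,u)$.

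We next show that the following properties hold with conditional probability tending to $1$.
\begin{enumerate}
\item[(a)] $M_v\cap M_z=\emptyset$ for all $z\in Y^c$, and $M_{\bar v}\cap M_x=\emptyset$ for all $x\in Y$.
\item[(b)] Some point of $M_{\bar v}$ lies in no $M_x$ with $x\ne v,\bar v$.
\end{enumerate}
Applying one permutation of $[n]$ to all the sets $M_x$ with $x\in Y$, and leaving the others alone, preserves the joint law of the sets and the event $\calE_i(Y,v)$. Given this event and the sizes of the sets, $|M_x\cap M_z|$ therefore has mean $d_xd_z/n$ for $x\in Y$ and $z\in Y^c$. This mean is $O(n^{-1/6})$ if $x=v$ or $z=\bar v$, which proves (a).

Given $\F$ and $(s,t,\kappa)$, the set $M_{\bar v}\setminus M_{Y''}$ is a uniform $(s-\kappa)$-subset of $[n]\setminus M_{Y''}$. So (b) holds with probability $1-O(n^{-1/2})$ if $s>\kappa$. We saw in the proof of Lemma~\ref{lm:one} that the case $\kappa>i$ is negligible. The terms with $s=\kappa=i$ contribute $O(\E[L_i(\beta)\mathbf 1_B])$ to $Z_n\P(\calE_i(Y,v))$. This is $O(1)$ if $r\ge3$ and $O(n^{1/4}\zeta(\sqrt n))$ if $r=2$, hence $o(\Lambda_i)$ in both cases. This proves (b).

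Now let $(X,v)$ be a descriptor with $X\ne Y$. Then $X$ meets $Y^c$, so $M_X=\emptyset$ by (a). Also $|M_{X^c}|<d_v$ by (b). Thus $\Delta(X,v)>0$, and the descriptors with letter $\bar v$ are handled by passing to twins.

Finally, a vertex outside $M_v\cup M_{\bar v}$ has valency at least $2$, and by (a) so does a vertex inside it. All the conditions considered so far depend only on the sets $M_x$. So Lemma~\ref{lm:connected} applies, and the graph is connected with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Since $\P(\D_n)\to1$, we have $P_i(n)\sim\P\big(\D_n\cap\bigcup\calE_i(Y,v)\big)$, where the union runs over one descriptor from each pair of twins. By Lemmas~\ref{lm:one} and~\ref{lm:Lambda}, only the pairs containing a descriptor with $|Y|=2$ matter. By Lemma~\ref{lm:alone}, their contributions add up asymptotically, and each is equivalent to $\Lambda_i/\zeta(n)$.

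There are $2r(2r-2)$ descriptors with $|Y|=2$. They form $4$ pairs of twins if $r=2$, and they lie in $4r(r-1)$ different pairs if $r\ge3$. It remains to substitute
\[
\frac{\zeta(\sqrt n)^2}{\zeta(n)}=\frac{e^{-2\sqrt n+4n^{1/4}}}{2\sqrt{\pi e}}
\qquad\text{and}\qquad
\frac{\zeta(\sqrt n)}{\zeta(n)}=n^{1/8}e^{-2\sqrt n+2n^{1/4}}
\]
in the estimates of Lemma~\ref{lm:Lambda}.
\end{proof}

\section{The word-based distribution}

For a fixed number of cyclically reduced generators of length at most $n$, the Stallings graph exponentially generically contains a path of linear length through vertices of valency $2$ \cite[Section 4.1]{BNW16}. So \cite[Theorem 4.1]{BNW16} follows at once from Corollary~\ref{cor:shape}. We now turn to Gromov's density model, and we put $q=2r-1$.

\begin{theorem}\label{thm:word}
Let $H$ be generated by $k=k(n)\ge1$ independent uniform cyclically reduced words $h_1,\dots,h_k$ of length $n$. If $k\le q^{\delta n}$ for a fixed $\delta<1/2$, then strict Whitehead minimality is exponentially generic. If $k\ge q^{\delta n}$ for a fixed $\delta>1/2$, it is exponentially negligible.
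\end{theorem}

The second assertion is a consequence of a known fact. Above density $1/2$, the subgroup $H$ exponentially generically has index at most $2$ \cite[Section 2.2.2]{BNWgen}, so its defect is $0$. From now on we assume that $k\le q^{\delta n}$ with $\delta<1/2$.

\subsection{Growth of the subgroup}

Call a subgroup $K$ \emph{$\epsilon$-sparse} if $|K\cap\red_{2j}|\le q^{(1+2\epsilon)j+2}$ for all $j\ge0$. This property passes to subgroups of $K$.

We use a theorem of Ollivier \cite[Theorem 1]{Ollivier}: for $\delta'<1/2$ and $\epsilon>0$, the group presented by $q^{\delta'n}$ independent uniform words of $\red_n$ has cogrowth exponent $\eta\le1/2+\epsilon$ with probability tending to $1$. In a group with cogrowth exponent $\eta$, at most $q^{2\eta j+2}$ words of $\red_{2j}$ are trivial \cite[Section 1.1]{Ollivier}. So the subgroup generated by these random words is generically $\epsilon$-sparse.

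An exponential rate follows from monotonicity, by the amplification argument of Bollob\'as and Thomason \cite{BT}.

\begin{lemma}\label{lm:sparse}
For every $\epsilon>0$, the subgroup $H$ is exponentially generically $\epsilon$-sparse.
\end{lemma}

\begin{proof}
Let $\pi_n$ be the probability that it is not, and fix $\delta'\in(\delta,1/2)$. Draw an infinite sequence of independent uniform words of $\red_n$. Each is cyclically reduced with probability at least $2/3$. Group the cyclically reduced ones into consecutive blocks of $k$ words. These blocks are independent copies of $(h_1,\dots,h_k)$.

Let $m=\lfloor q^{(\delta'-\delta)n}/3\rfloor$. With probability tending to $1$, the first $m$ blocks lie among the first $q^{\delta'n}$ words, and these words generate an $\epsilon$-sparse subgroup. Hence $(1-\pi_n)^m\ge1/2$ for large $n$, and so $\pi_n\le1/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:word}}

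Choose $\gamma\in(\delta,1/2)$ and $\epsilon>0$ with $(1-2\epsilon)\gamma>\delta$, and put $L=\lfloor\gamma n\rfloor$. Condition on $h_1,\dots,h_{k-1}$, and let $H'$ be the subgroup they generate. By Lemma~\ref{lm:sparse} we may assume that $H'$ is $\epsilon$-sparse. Call a word \emph{readable} if it labels a path from the root of $\Gamma(H')$, and let $X$ be the number of readable words in $\red_L$.

If $u,u'\in\red_L$ lead to the same vertex, then $u\bar u'$ represents an element of $H'$. This element and the longest common suffix of $u$ and $u'$ determine the pair $(u,u')$. So the number of such pairs is at most
\[
\sum_{j=0}^L|H'\cap\red_{2j}|\,|\red_{L-j}|=O\big(n\,q^{(1+2\epsilon)L}\big).
\]
The graph $\Gamma(H')$ has at most $kn$ vertices, so by the Cauchy--Schwarz inequality there are at least $X^2/(kn)$ such pairs. Therefore
\[
Xq^{-L}=O\big(n\,q^{(\delta n-(1-2\epsilon)L)/2}\big),
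\]
which is exponentially small. A given word of $\red_L$ is a prefix of $h_k$ or of $\bar h_k$ with probability $O(q^{-L})$. So, exponentially generically, the longest readable prefixes $u$ of $h_k$ and $u'$ of $\bar h_k$ are shorter than $L$. In that case $h_k=uw\bar u'$ with $|w|>(1-2\gamma)n$.

We obtain $\Gamma(H)$ from $\Gamma(H')$ by adding a path labeled $w$ between the endpoints of $u$ and $u'$, and then folding. By the maximality of $u$ and $u'$, the new path does not fold onto $\Gamma(H')$. It folds onto itself only if its endpoints coincide, and then it becomes a stem followed by a cycle, with at least $|w|/2$ edges in total. In either case, all but at most four of the new edges join two distinct vertices of valency $2$. Hence the shape of $\Gamma(H)$ satisfies $\ell\ge(1/2-\gamma)n-4$.

The distribution of $H$ is label-blind, so Corollary~\ref{cor:shape} completes the proof. \qed

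\section{Consequences for random generation}

Formula \eqref{eq:types} tests strict minimality in time linear in the size of the graph. The generator proposed in \cite[Section 5]{BNW16} draws subgroups until this test succeeds. If one draw fails with probability $P$, the mean number of rejections is $P/(1-P)$.

For the uniform distribution on cyclically reduced graphs of size $n$, this mean is therefore equivalent to $P_0(n)$, which is given by Theorem~\ref{thm:graph}. For the word-based distribution, Theorem~\ref{thm:word} shows that it is exponentially small at every density below $1/2$, and at least exponentially large at every density above $1/2$.

\end{document}
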